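\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\mathcal G}}
\def\E{{\mathcal E}}
\def\C{{\mathcal C}}
\def\map{\mathrm{map}}
\def\hY{{\widehat Y}}
\def\hM{{\widehat M}}
\def\hf{{\hat f}}

\begin{document}

\title[Components and Gauge Groups over Spheres]
{Homotopy Types of Components and of Gauge Groups over Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, at each prime, when two multiples of a class in $\pi_d(Y)$ lie in homotopy equivalent components of $\map(S^d,Y)$. The same argument shows that the known sufficient condition for two gauge groups over a sphere to be $A_n$-equivalent at a prime is also necessary, for all $n$ and all simply connected compact Lie groups. For any simple group, two bundles over $S^4$ have gauge groups with homotopy equivalent classifying spaces only if their instanton numbers agree up to sign. The proofs count maps into torsors for a fibrewise H-space.
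\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a simply connected space, let $d\geq 2$, and write $M(f)=\map(S^d,Y;f)$ for the component of the space of unbased maps that contains $f\in\pi_d(Y)$. A theorem of G.~W.~Whitehead \cite{Wh} gives a homotopy equivalence
$$M(f)\simeq M(0)$$
whenever the evaluation fibration $\omega\colon M(f)\to Y$ has a section, that is, whenever $f$ belongs to the Gottlieb group $G_d(Y)$. Whitehead also found the first inequivalent components. The problem of sorting components into homotopy types has been pursued ever since (see \cite{Ha1,Ha2,LS08} and the survey \cite{Sm}). The general theorems in the subject either construct equivalences or concern fibre homotopy equivalences. An arbitrary homotopy equivalence need not respect $\omega$, and so components have been told apart by calculations special to each $Y$.

The case $Y=BG$, for a compact connected Lie group $G$, has received the most attention. Fix $\alpha\in\pi_d(BG)$ and let $\G_k$ be the gauge group of the principal $G$-bundle over $S^d$ classified by $k\alpha$. Then $B\G_k\simeq M(k\alpha)$. If $G$ is simple, $d=4$ and $\alpha$ generates $\pi_4(BG)\cong\Z$, every bundle occurs in this family. The groups $\G_k$ are compared up to \emph{$A_n$-equivalence}. This means homotopy equivalence for $n=1$, H-equivalence for $n=2$, and homotopy equivalence of classifying spaces for $n=\infty$.

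For finite $n$ there are finitely many $A_n$-types, by Crabb and Sutherland \cite{CS} for $n\leq2$ and by Tsutaya \cite{Ts12} in general. More precisely, let $B_n\subseteq BG$ be the projective $n$-space of $G$, and let $m_n$ be the least positive integer such that
$$(m_n\alpha,\ \mathrm{inclusion})\colon S^d\vee B_n\to BG$$
extends over $S^d\times B_n$. Then $\G_k$ and $\G_l$ are $A_n$-equivalent at every prime if $\gcd(k,m_n)=\gcd(l,m_n)$ \cite{Th,Ts15}. The classification problem asks whether this condition is also necessary.

For $n=1$, necessity has been verified for a number of individual groups, beginning with \cite{Ko,HK,Th}. Kishimoto, Kono and Tsutaya \cite{KKT} showed, for simple groups, that the $p$-local homotopy type is governed by the divisibility of $k$ by $p$. For $n\geq2$, the complete classifications over $S^4$ that we know of all concern $SU(2)$. They are due to Crabb and Sutherland \cite{CS} for $n=2$, to Tsutaya \cite{Ts15} for finite $n$ away from the prime $2$, and to Tsukuda \cite{Tk} for $n=\infty$. For other simple groups, Kishimoto and Tsutaya \cite{KT} proved that there are infinitely many $A_\infty$-types, without determining which of them coincide.

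In this paper, we prove the necessity statements in general. We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$, and we set $\gcd(k,0)=|k|$. Our first result contains the converse of Whitehead's theorem.

\begin{introtheorem}\label{main1}
Let $Y$ be a simply connected finite complex and $f\in\pi_d(Y)$. Let $m$ be the order of $f$ in $\pi_d(Y)/G_d(Y)$, with $m=0$ if this order is infinite. Then $M(kf)$ and $M(lf)$ have homotopy equivalent $p$-completions for all primes $p$ if and only if $\gcd(k,m)=\gcd(l,m)$. In particular:
\begin{itemize}
\item[(1)] $M(f)\simeq M(0)$ if and only if $f\in G_d(Y)$;
\item[(2)] if $m=0$, then $M(kf)\simeq M(lf)$ if and only if $k=\pm l$.
\end{itemize}
\end{introtheorem}

Our main results settle the classification problem for the groups $\G_k$. By the $p$-completion of $\G_k$, we mean the loop space of the $p$-completion of $B\G_k$.

\begin{introtheorem}\label{main2}
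Let $G$ be a simply connected compact Lie group and let $1\leq n<\infty$. The $p$-completions of $\G_k$ and $\G_l$ are $A_n$-equivalent if and only if
$$v_p\big(\gcd(k,m_n)\big)=v_p\big(\gcd(l,m_n)\big).$$
If $\G_k$ and $\G_l$ themselves are $A_n$-equivalent, then $\gcd(k,m_n)=\gcd(l,m_n)$.
\end{introtheorem}

The case $n=1$ overlaps with \cite{KKT}. Here it says that the relevant integer is exactly the order of a Samelson product. For $n=\infty$ the answer is integral and explicit.

\begin{introtheorem}\label{main3}
Let $G$ be a compact connected Lie group, let $d\geq3$, and suppose $\alpha\in\pi_d(BG)$ has infinite order. Then $B\G_k\simeq B\G_l$ if and only if $k=\pm l$.
\end{introtheorem}

Fibrewise H-spaces appear both in our argument and in the fibrewise Hopf and Leray-Samelson theorems of Lupton and Smith \cite{LS12}. There, a fibrewise multiplication leaves a fibration little freedom to twist, and the freedom that remains may be examined one generator at a time. They apply this to prove the rational triviality of adjoint bundles, among others, and rational triviality is the reason that $m_n$ exists. We study the torsion that rationalization discards.

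The null component $M(0)\to Y$ is a fibrewise H-space, and each $M(f)$ is a torsor for it. So a map into $Y$ either has no lifts to $M(f)$, or has exactly as many as it has to $M(0)$. For a finite complex $L$ with finite reduced homology, we deduce in Theorem \ref{count} the inequality
$$\#[L,M(f)]\leq\#[L,M(kf)]$$
between finite numbers that make no reference to $\omega$. The inequality is strict as soon as one map $L\to Y$ lifts to $M(kf)$ but not to $M(f)$. In Proposition \ref{separate} we construct such maps by isolating a single cell. Orders of homotopy sets have long been used to distinguish particular gauge groups \cite{Ko,HK}, and the recognition of an object by counting morphisms into it goes back to Lov\'asz \cite{Lo}.

Section \ref{sec:prelim} sets up the torsor structure and obtains from it one criterion for equivalence and one for inequivalence. Section \ref{sec:prime} shows that these two criteria exhaust the possibilities at each prime (Theorem \ref{classify}), and contains the proof of Theorem \ref{main1}. We turn to gauge groups, and to Theorems \ref{main2} and \ref{main3}, in Section \ref{sec:gauge}.

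\section{Evaluation Fibrations as Torsors}\label{sec:prelim}

We fix $d\geq2$, a prime $p$, and a simply connected complex $Y$ with finite skeleta, one $0$-cell and no $1$-cells. Spaces are pointed and are replaced by CW approximations when necessary. Cones and cylinders are reduced, $[\ ,\ ]$ denotes pointed homotopy classes, and $\map$ and $\map_*$ denote unbased and based function spaces. A \emph{mod $p$ equivalence} is a map that induces an isomorphism of mod $p$ homology.

Let $\hY$ be the $p$-completion of $Y$. We use the following standard facts (see \cite[Ch.VI]{BK} and \cite[Ch.II]{HMR}).
\begin{itemize}
\item[(C1)] We have $\pi_i(\hY)=\pi_i(Y)\otimes\Z_p$. For a finite connected complex $K$ and $x\colon K\to Y$, the space $\map(K,Y;x)$ is nilpotent of finite type, and its $p$-completion is $\map(K,\hY;\hat x)$.
\item[(C2)] A mod $p$ equivalence $K\to K'$ induces a weak equivalence $\map(K',\hY)\to\map(K,\hY)$.
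\item[(C3)] For $K$ finite and connected and any $x\colon K\to\hY$, the group $\pi_d(\map(K,\hY),x)$ is a finitely generated $\Z_p$-module. Homomorphisms between such modules are $\Z_p$-linear, hence continuous.
\end{itemize}
For $h\in\pi_d(\hY)$, put $\hM(h)=\map(S^d,\hY;h)$. Thus $\hM(\hf)$ is the $p$-completion of $M(f)$. Applying (C2) to a self-map of $S^d$ gives
\begin{equation}\label{eq:unit}
\hM(uh)\simeq\hM(h)\qquad\hbox{for every integer $u$ prime to $p$.}
\end{equation}

Let $Z$ be $Y$ or $\hY$, and let $x\colon K\to Z$ be a map from a connected complex. The \emph{evaluation subgroup} of $x$ is
$$G_d(x)=\mathrm{Im}\big\{\pi_d(\map(K,Z),x)\to\pi_d(Z)\big\},$$
and $G_d(Z)$ is that of the identity. By adjointness, $h\in G_d(x)$ if and only if $(x,h)\colon K\vee S^d\to Z$ extends over $K\times S^d$. This holds if and only if $x$ lifts through $\omega\colon\map(S^d,Z;h)\to Z$. We always have $G_d(x)\subseteq G_d(x\circ q)$. By (C2), equality holds if $Z=\hY$ and $q$ is a mod $p$ equivalence.

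\begin{lemma}\label{compact}
Let $W$ be the union of finite connected subcomplexes $W_1\subseteq W_2\subseteq\cdots$, and let $x\colon W\to\hY$. Then $G_d(x)=\bigcap_iG_d(x|W_i)$. In particular, $G_d(x)$ is a $\Z_p$-submodule of $\pi_d(\hY)$.
\end{lemma}

\begin{proof}
Let $h$ lie in the intersection. By (C3), its preimages in the groups $\pi_d(\map(W_i,\hY),x)$ form a tower of non-empty compact Hausdorff spaces. The limit of this tower is non-empty. By the Milnor exact sequence, any element of the limit comes from $\pi_d(\map(W,\hY),x)$, and so $h\in G_d(x)$. The other inclusion is clear.
\end{proof}

Two maps $S^d\to Z$ that agree at the basepoint may be added by means of the pinch map. This gives pairings over $Z$,
$$+\colon\map(S^d,Z;f)\times_Z\map(S^d,Z;g)\to\map(S^d,Z;f+g).$$
They make the null component a fibrewise H-space in the sense of \cite{CJ}, acting on each of the other components. Adding a fixed element is a homotopy equivalence between fibres.

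To describe $A_n$-equivalences, we use the Ganea construction $\iota_j\colon B_j(M)\to M$ on a connected space $M$. Here $B_0(M)=*$, the space $E_j(M)$ is the homotopy fibre of $\iota_j$, and $B_{j+1}(M)=B_j(M)\cup CE_j(M)$. Then $B_1(M)=\Sigma\Omega M$, the fibre $E_j(M)$ is equivalent to the join of $j+1$ copies of $\Omega M$, and $B_j(M)$ is the projective $j$-space of $\Omega M$. We put $B_\infty(M)=M$ and $\iota_\infty=1$. Stasheff's characterization of $A_n$-maps \cite{St} allows us to adopt the following definition.

\begin{definition}\label{def:An}
For finite $n$, we say $\Omega M$ is \emph{$A_n$-equivalent} to $\Omega M'$ if there is a map $\Phi\colon B_n(M)\to M'$ whose restriction to $\Sigma\Omega M$ is adjoint to a homotopy equivalence $\Omega M\to\Omega M'$. For $n=\infty$, we require $M\simeq M'$.
\end{definition}

Our criterion for equivalence is Whitehead's theorem and its known $A_n$-version (cf.\ \cite{LS08,Ts12}).

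\begin{lemma}\label{sufficient}
Let $1\leq n\leq\infty$ and let $f,g\in\pi_d(Z)$. If $g-f$ lies in the evaluation subgroup of $\iota_n\colon B_n(Z)\to Z$, then $\Omega\,\map(S^d,Z;f)$ is $A_n$-equivalent to $\Omega\,\map(S^d,Z;g)$.
\end{lemma}

\begin{proof}
Write $M$ and $M'$ for the two components. Choose a lift $s\colon B_n(Z)\to\map(S^d,Z;g-f)$ of $\iota_n$, and define
$$\Phi\colon B_n(M)\to M',\qquad \Phi(z)=\iota_n(z)+s\big(B_n(\omega)(z)\big).$$
The two summands lie over the same point of $Z$, by naturality of $\iota_n$. The induced map $\Omega M\to\Omega M'$ covers the identity of the connected space $\Omega Z$. Over the constant loop, it is obtained by looping the addition of a fixed element. Hence it is a homotopy equivalence.
\end{proof}

Next we introduce the invariants that will detect inequivalence.

\begin{definition}
A \emph{test complex} is a finite connected complex $L$ for which $\widetilde H_*(L;\Z)$ is a finite $p$-group. An \emph{$n$-cone} on pointed complexes $A_1,\dots,A_n$ is a complex $L=L_n$, where $L_0=*$ and $L_j=L_{j-1}\cup CA_j$ is the mapping cone of a pointed cellular map $A_j\to L_{j-1}$. By convention, every complex is an $\infty$-cone.
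\end{definition}

\begin{lemma}\label{invariant}
If $\Omega M$ is $A_n$-equivalent to $\Omega M'$ and $L$ is an $n$-cone, then there is a bijection $[L,M]\cong[L,M']$.
\end{lemma}

\begin{proof}
We may suppose that $n$ is finite. Write $B_j=B_j(M)$ and $E_j=E_j(M)$. Let $\C_j$ be the space of sequences of pointed maps $a_i\colon A_i\to E_{i-1}$, for $1\leq i\leq j$, subject to the following inductive condition. The maps $a_1,\dots,a_{i-1}$ determine a map $L_{i-1}\to B_{i-1}$, and $a_i$ is required to lift the composite $A_i\to L_{i-1}\to B_{i-1}$. Taking the cone on $a_i$ then gives the map $L_i\to B_i$. Each projection $\C_j\to\C_{j-1}$ is a fibration, whose fibres are spaces of lifts.

Let $\Phi$ be as in Definition \ref{def:An}, and let $E'_{j-1}\to B_{j-1}$ be the homotopy fibre of $\Phi|B_{j-1}$. For $j\leq n$, the restriction of $\Phi$ to $CE_{j-1}$ defines a map $\varphi_j\colon E_{j-1}\to E'_{j-1}$ over $B_{j-1}$. Over the basepoint, $\varphi_j$ is adjoint to the restriction of $\Phi$ to the copy of $\Sigma\Omega M$ in $B_j$ formed by the cone on the fibre $\Omega M\subseteq E_{j-1}$. In Milnor's join model for $B_j$, this copy is spanned by the first and last coordinates, while $B_1$ is spanned by the first two. Sliding the last coordinate into the second deforms one inclusion into the other. So $\varphi_j$ is an equivalence on fibres.

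Composition with $\Phi$ gives maps $\C_j\to\map_*(L_j,M')$, which form a map of towers of fibrations. An extension over $CA_j$ of the composite $L_{j-1}\to B_{j-1}\to M'$ is the same thing as a lift of $A_j\to B_{j-1}$ to $E'_{j-1}$. Thus the map on each fibre is composition with $\varphi_j$, which is a weak equivalence. By induction, $\C_n\to\map_*(L,M')$ is a weak equivalence. The same argument, with $\iota_n$ in place of $\Phi$, shows that $\C_n\to\map_*(L,M)$ is one as well.
\end{proof}

For a test complex $L$ and $h\in\pi_d(\hY)$, let
$$\nu_L(h)=\#[L,\hM(h)].$$
If $A$ is a finitely generated abelian group, then $\widetilde H^*(L;A)\cong\widetilde H^*(L;A\otimes\Z_p)$. Induction over a principal refinement of the Postnikov tower of $M(f)$ therefore gives
\begin{equation}\label{eq:integral}
\nu_L(\hf)=\#[L,M(f)]\qquad\hbox{for }f\in\pi_d(Y).
\end{equation}
The fibrewise multiplication lets us compare these numbers. This is our criterion for inequivalence.

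\begin{theorem}\label{count}
Let $L$ be a test complex, let $h\in\pi_d(\hY)$, and let $g=kh$ for an integer $k$. Then
$$\nu_L(h)\leq\nu_L(g)<\infty.$$
The first inequality is strict if there is a map $y\colon L\to\hY$ with $g\in G_d(y)$ and $h\notin G_d(y)$.
\end{theorem}

\begin{proof}
Let $F=\map_*(L,\hY)$. The groups $\widetilde H^i(L;\pi_j(\hY))$ are finite and vanish for $i>\dim L$. By induction over the Postnikov tower of $\hY$, the set $\pi_0(F)$ and all the groups $\pi_i(F,x)$ are finite.

For a pointed map $e\colon S^d\to\hY$, let $\E_e$ be the space of maps $L\times S^d\to\hY$ that restrict to $e$ on $*\times S^d$. Then $\E_e=\map_*(L,\hM(e))$, and restriction to $L\times*$ is a fibration $\E_e\to F$. Its fibre $\E_e(x)$ over $x$ is non-empty exactly when $e\in G_d(x)$. For the constant map we obtain a fibrewise H-space $\E_0\to F$, with fibres $\Omega^d(F,x)$. A choice of homotopy $0+e\simeq e$ gives an equivalence $\E_{0+e}\to\E_e$ over $F$. Following the fibrewise sum by this equivalence, we obtain a pairing over $F$,
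$$\E_0\times_F\E_e\to\E_e.$$

The space $\E_e(x)$ is the fibre over $e$ of
$$\Omega^d\big(\map(L,\hY),x\big)\to\Omega^d\hY.$$
This is a fibration and a loop map, and its fibre over the constant map is $\Omega^d(F,x)$. Hence $\pi_0\E_e(x)$ is either empty or a free transitive $\pi_d(F,x)$-set under the pairing. Because the pairing lies over $F$, it commutes with the monodromy action of $\pi_1(F,x)$. For $\gamma\in\pi_1(F,x)$, it follows that the fixed set of $\gamma$ in $\pi_0\E_e(x)$ is either empty or a free transitive set for the fixed subgroup $\pi_d(F,x)^\gamma$. Put $\epsilon_e(x,\gamma)=0$ in the first case and $\epsilon_e(x,\gamma)=1$ in the second.

The components of $\E_e$ over the component of $x$ are the orbits of $\pi_1(F,x)$ on $\pi_0\E_e(x)$. Burnside's formula now gives
\begin{equation}\label{eq:burnside}
\nu_L(e)=\sum_{[x]\in\pi_0(F)}\ \sum_{\gamma\in\pi_1(F,x)}\epsilon_e(x,\gamma)\,\frac{\#\pi_d(F,x)^\gamma}{\#\pi_1(F,x)}.
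\end{equation}
The fractions here are positive and do not depend on $e$.

Represent $g$ by the composite of $h$ with a pointed self-map of $S^d$ of degree $k$. Precomposition with that self-map is a map $\E_h\to\E_g$ over $F$, and so it takes fixed points of $\gamma$ to fixed points of $\gamma$. Thus $\epsilon_h\leq\epsilon_g$, and the inequality follows from (\ref{eq:burnside}). If $y$ is as in the statement, then $\epsilon_h(y,1)=0$ and $\epsilon_g(y,1)=1$.
\end{proof}

\section{The Classification at a Prime}\label{sec:prime}

Throughout this section we assume that
\begin{equation}\label{eq:standing}
n=\infty,\qquad\hbox{or else}\qquad 1\leq n<\infty\ \hbox{ and $Y$ is $3$-connected.}
\end{equation}
Let $\Gamma_n\subseteq\pi_d(\hY)$ be the evaluation subgroup of the composite $B_n(Y)\to Y\to\hY$. It is a $\Z_p$-submodule, by Lemma \ref{compact}. The map $\Omega Y\to\Omega\hY$ is a mod $p$ equivalence, and hence so is $B_n(Y)\to B_n(\hY)$. Thus $\Gamma_n$ is also the evaluation subgroup of $\iota_n\colon B_n(\hY)\to\hY$. In particular, $\Gamma_\infty=G_d(\hY)$.

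All three theorems of the introduction will be derived from the next one.

\begin{theorem}\label{classify}
Assume \eqref{eq:standing}. Let $f\in\pi_d(Y)$, and let $p^e$ be the order of $\hf$ in $\pi_d(\hY)/\Gamma_n$, with $0\leq e\leq\infty$. For integers $k$ and $l$, the following are equivalent:
\begin{itemize}
\item[(1)] $\min\{v_p(k),e\}=\min\{v_p(l),e\}$;
\item[(2)] $\Omega\hM(k\hf)$ is $A_n$-equivalent to $\Omega\hM(l\hf)$;
\item[(3)] $\nu_L(k\hf)=\nu_L(l\hf)$ for every test complex $L$ that is an $n$-cone.
\end{itemize}
These conditions hold if $\Omega M(kf)$ is $A_n$-equivalent to $\Omega M(lf)$.
\end{theorem}

The proof needs a supply of maps to which the last clause of Theorem \ref{count} applies. The following proposition provides it, and is proved at the end of the section.

\begin{proposition}\label{separate}
Assume \eqref{eq:standing}, and let $h\in\pi_d(\hY)$ with $h\notin\Gamma_n$. Then there are a test complex $L$ that is an $n$-cone and a map $y\colon L\to\hY$ such that
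$$ph\in G_d(y)\qquad\hbox{and}\qquad h\notin G_d(y).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{classify}]
Suppose (1) holds. If $v_p(k)=v_p(l)$, then (2) follows from (\ref{eq:unit}). Otherwise both valuations are at least $e$. Then $(l-k)\hf\in\Gamma_n$, and (2) follows from Lemma \ref{sufficient}.

Lemma \ref{invariant} shows that (2) implies (3). Combined with (\ref{eq:integral}), it also shows that (3) follows from an $A_n$-equivalence between the uncompleted loop spaces.

Finally, suppose (1) fails. We may assume that $a=v_p(k)$ satisfies $a<v_p(l)$ and $a<e$. Then $h=p^a\hf$ is not in $\Gamma_n$, and $l\hf$ is an integer multiple of $ph$. Choose $L$ and $y$ as in Proposition \ref{separate}, so that $l\hf\in G_d(y)$ and $h\notin G_d(y)$. By (\ref{eq:unit}) and Theorem \ref{count},
$$\nu_L(k\hf)=\nu_L(h)<\nu_L(l\hf),$$
and (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
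Take $n=\infty$. Since $Y$ is finite, we may apply (C1) to the identity of $Y$. As $\Z_p$ is flat over $\Z$, we obtain $\Gamma_\infty=G_d(Y)\otimes\Z_p$, and so $e=v_p(m)$. Condition (1) of Theorem \ref{classify} now reads $v_p(\gcd(k,m))=v_p(\gcd(l,m))$. This proves the first assertion.

If $M(f)\simeq M(0)$, then $\gcd(1,m)=\gcd(0,m)$, so $m=1$ and $f\in G_d(Y)$. The converse is Lemma \ref{sufficient}. If $m=0$, the gcd condition says that $|k|=|l|$, and a reflection of $S^d$ gives a homeomorphism $M(kf)\cong M(-kf)$.
\end{proof}

Some finiteness hypothesis is needed in Theorem \ref{main1}, and so is some relation between the two classes being compared.

\begin{example}
Let $Y$ be the product of countably many copies of each of the rational spheres $S^3_\Q$, $S^4_\Q$ and $S^7_\Q$. Let $f\in\pi_4(Y)$ be the fundamental class of one factor $S^4_\Q$. Its Whitehead square is non-zero, so $f\notin G_4(Y)$. The components of $\map(S^4,S^4_\Q)$ are equivalent to $S^4_\Q\times S^3_\Q$ in degree zero and to $S^7_\Q$ otherwise. Also $\map(S^4,S^3_\Q)\simeq S^3_\Q$ and $\map(S^4,S^7_\Q)\simeq S^7_\Q\times S^3_\Q$. Hence $M(f)$ and $M(0)$ are both weakly equivalent to $Y$.

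Next take $Y=S^2\times S^2$, for which $G_2(Y)=0$. The two inclusions $f,g\colon S^2\to Y$ generate different subgroups of $\pi_2(Y)$. Nevertheless, switching the factors gives $M(f)\cong M(g)$.
\end{example}

Proposition \ref{separate} rests on three lemmas. The first adjusts a single cell so that an obstruction acquires order exactly $p$. Let $K=K'\cup_\beta e^s$ be a finite complex, with $K'$ connected and $s\geq2$. For $r\geq0$, let $K(r)$ be the double mapping cylinder of
$$K'\xleftarrow{\ \beta\ }S^{s-1}\xrightarrow{\ p^r\ }S^{s-1}.$$
Collapsing the right-hand sphere to a point gives a map $q_r\colon K(r)\to K$.

\begin{lemma}\label{cell}
Let $x\colon K\to\hY$, and suppose that $h\in G_d(x|K')$ and $h\notin G_d(x)$. Then for some $r\geq1$ we have $ph\in G_d(x\circ q_r)$ and $h\notin G_d(x\circ q_r)$.
\end{lemma}

\begin{proof}
Put $\Pi=\pi_d(\map(K',\hY),x|K')$ and $O=\pi_{d+s-1}(\hY)$, and let $\rho\colon\Pi\to\pi_d(\hY)$ be induced by evaluation. The restriction of $x$ to $e^s$ is a path in $\map(S^{s-1},\hY)$ from $x\circ\beta$ to the constant map. Using this path, $\beta$ induces a homomorphism
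$$\Pi\to\pi_d\big(\map(S^{s-1},\hY),0\big)=\pi_d(\hY)\oplus O.$$
Write $o\colon\Pi\to O$ for its second component.

The space $\map(K(r),\hY)$ is the homotopy pullback of the maps induced by $\beta$ and $p^r$. The second of these acts on $\pi_d(\hY)\oplus O$ as $1\oplus p^r$. By the Mayer-Vietoris sequence, a class $\xi\in\Pi$ comes from $\pi_d(\map(K(r),\hY),x\circ q_r)$ if and only if $o(\xi)\in p^rO$. With a point in place of the right-hand sphere, we see likewise that $\xi$ comes from $\pi_d(\map(K,\hY),x)$ if and only if $o(\xi)=0$.

Choose $\xi_0$ with $\rho(\xi_0)=h$. Put $b=o(\xi_0)$ and $I=o(\ker\rho)$. Then $b\notin I$, and for each integer $t$,
$$th\in G_d(x\circ q_r)\quad\Longleftrightarrow\quad tb\in I+p^rO.$$
By (C3), $O/I$ is a finitely generated $\Z_p$-module, and so $\bigcap_r(I+p^rO)=I$. Let $r\geq1$ be least with $b\notin I+p^rO$. Then $b\in I+p^{r-1}O$, and hence $pb\in I+p^rO$.
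\end{proof}

The complex $K(r)$ is usually not a test complex. The other two lemmas remedy this.

\begin{lemma}\label{torsion}
Let $K$ be a simply connected finite complex. There is a mod $p$ equivalence $T\to K$, where $T$ is the union of an increasing sequence of test complexes.
\end{lemma}

\begin{proof}
Let $R=\Z[1/p]$, and let $U$ be the homotopy fibre of the localization $K\to K[1/p]$. Then $U$ is connected, and its homotopy groups, including $\pi_1(U)$, are countable abelian $p$-torsion groups. We may take $U$ to be a countable complex. The homotopy fibre of $U\to K$ is $\Omega(K[1/p])$, which is mod $p$ acyclic. Thus $U\to K$ is a mod $p$ equivalence.

We claim that the inclusion of any finite connected subcomplex $U_0$ factors as $U_0\subseteq L\to U$, with $L$ a test complex. Fix $N\geq\max\{2,\dim U_0\}$. The image of $\pi_1(U_0)$ in $\pi_1(U)$ is a finite $p$-group, so the kernel is finitely generated. Attach finitely many $2$-cells to kill this kernel. From now on the universal cover is a finite complex, and so all homotopy groups are finitely generated. For $i=2,\dots,N-1$ in turn, attach $(i+1)$-cells along $p$-power multiples of a finite set of generators of $\pi_i$, choosing the multiples to be null in $U$. We obtain a finite complex $L'\to U$, of dimension at most $N$, such that $\pi_i(L')$ is a finite $p$-group for $i<N$.

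By the Hurewicz theorem modulo finite $p$-groups, the reduced $R$-homology of the universal cover of $L'$ is concentrated in degree $N$ and is spanned by spherical classes. By transfer, it maps onto $\widetilde H_*(L';R)$. Moreover $H_N(L';R)$ is a free $R$-module, since $\dim L'\leq N$. As $p$ is a unit of $R$, this module has a basis of spherical classes that are null in $U$. Attaching $(N+1)$-cells along these classes gives $L\to U$ with $\widetilde H_*(L;R)=0$. This proves the claim.

Applying the claim repeatedly gives maps $U_1\subseteq L_1\to U_2\subseteq L_2\to\cdots$, in which the $U_i$ are increasing finite subcomplexes that exhaust $U$ and the $L_i$ are test complexes. The mapping telescope $T$ of $L_1\to L_2\to\cdots$ is equivalent to $U$. Its finite subtelescopes are test complexes.
\end{proof}

\begin{lemma}\label{cones}
Let $n$ be finite, and let $K$ be an $n$-cone on simply connected finite complexes. There is a mod $p$ equivalence $T\to K$, where $T$ is simply connected and is the union of an increasing sequence of test complexes, each of which is an $n$-cone.
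\end{lemma}

\begin{proof}
We argue by induction on $n$, starting with $K=*$ for $n=0$. Write $K=K_{n-1}\cup CA$. Let $q\colon T'\to K_{n-1}$ be given by the induction hypothesis, and let $T_A\to A$ be given by Lemma \ref{torsion}.

Since $q$ is a mod $p$ equivalence of simply connected spaces, its homotopy fibre is connected, simple and mod $p$ acyclic. The homotopy groups of this fibre are therefore $\Z[1/p]$-modules \cite[Ch.V]{BK}. The reduced cohomology of $T_A$ vanishes with coefficients in any such module. By obstruction theory, the composite $T_A\to A\to K_{n-1}$ lifts up to homotopy to a cellular map $T_A\to T'$.

Let $T=T'\cup CT_A$. It is simply connected, and the induced map $T\to K$ is a mod $p$ equivalence by the five lemma. Each test complex $L$ in the sequence for $T_A$ maps into some member $L'$ of the sequence for $T'$. Choosing the $L'$ to increase and to exhaust $T'$, we obtain the required sequence $L'\cup CL$.
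\end{proof}

\begin{proof}[Proof of Proposition \ref{separate}]
There are two cases, according to the alternatives in (\ref{eq:standing}).

\smallskip
\noindent\textit{Case I. $n=\infty$.}
Let $x\colon Y\to\hY$ be the completion. By Lemma \ref{compact}, there is a finite subcomplex $K\subseteq Y$ with $h\notin G_d(x|K)$. Choose one with as few cells as possible. It is not a point, so we may write $K=K'\cup e^s$ with $e^s$ a cell of top dimension. Then $h\in G_d(x|K')$, and Lemma \ref{cell} gives a map $x'\colon K(r)\to\hY$ with $ph\in G_d(x')$ and $h\notin G_d(x')$.

If $s=2$, then $K$ is a wedge of $2$-spheres. The evaluation subgroup of a map on a wedge is the intersection of those of its restrictions, so minimality forces $K=S^2$. Then $K(r)=S^1\cup_{p^r}e^2$ is a test complex, and we take $y=x'$.

If $s\geq3$, then $K(r)$ is simply connected. Let $q\colon T\to K(r)$ be as in Lemma \ref{torsion}. Then $G_d(x'\circ q)=G_d(x')$. By Lemma \ref{compact}, some test complex $L\subseteq T$ has $h\notin G_d(y)$, where $y=x'\circ q|L$. Also $ph\in G_d(x')\subseteq G_d(y)$.

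\smallskip
\noindent\textit{Case II. $n$ is finite.}
Here $\Omega Y$ is $2$-connected and of finite type, and so are its iterated joins. Thus $B_n(Y)$ is equivalent to an $n$-cone on complexes with finite skeleta, one $0$-cell, and no cells of dimension $1$ or $2$. This $n$-cone is the union of an increasing sequence of $n$-cones on finite subcomplexes. Write $x$ for its map to $\hY$. By Lemma \ref{compact}, there is an $n$-cone $K$ on finite subcomplexes with $h\notin G_d(x|K)$, and we choose one with as few cells as possible.

Discarding trivial cones at the top, we may write $K=D\cup CA$. Here $D$ is an $(i-1)$-cone for some $i\leq n$, and $A=A'\cup e^s$ with $s\geq3$. Put $K'=D\cup CA'$. Then $K=K'\cup_\beta e^{s+1}$ and $h\in G_d(x|K')$. Lemma \ref{cell} again gives $x'\colon K(r)\to\hY$ with $ph\in G_d(x')$ and $h\notin G_d(x')$.

We check that $K(r)$ is equivalent to an $n$-cone on simply connected finite complexes. The double mapping cylinder $A(r)$ is simply connected, and it maps to $D$ through $A$. Mapping cones commute with homotopy pushouts. In the map to $D$, the right-hand sphere of $A(r)$ is collapsed, and the cell $e^s$ provides a null-homotopy of the middle sphere. So $D\cup CA(r)$ is the homotopy pushout of
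$$K'\xleftarrow{\ (\mathrm{inclusion},\,\beta)\ }D\vee S^s\xrightarrow{\ 1\vee p^r\ }D\vee S^s,$$
and this is $K(r)$. The argument now finishes as in Case I, with Lemma \ref{cones} in place of Lemma \ref{torsion}.
\end{proof}

\section{$A_n$-Types of Gauge Groups}\label{sec:gauge}

We specialize to $Y=BG$, with $G$ a compact connected Lie group. The gauge group of the bundle classified by $f\in\pi_d(BG)$ is the group of sections of its adjoint bundle, and its classifying space is homotopy equivalent to $M(f)$ \cite{Go,AB}. Thus $\G_k$ is $A_\infty$-equivalent to $\Omega M(k\alpha)$, and its $p$-completion is $\Omega\hM(k\hat\alpha)$.

For finite $n$, the projective space $B_n=B_n(BG)$ is equivalent to a finite complex, and $m_n$ is the order of $\alpha$ modulo $G_d(\iota_n)$. We recall why this order is finite. The rationalization $BG_\Q$ is an H-space, so the evaluation map $\map(B_n,BG_\Q;\iota_n)\to BG_\Q$ has a section. Since $B_n$ is finite, it follows that $G_d(\iota_n)$ has finite index in $\pi_d(BG)$. This is the form taken here by the rational triviality of the adjoint bundle \cite{CS,LS12,Ts12}.

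For $n=1$, the obstruction to extending over $S^d\times\Sigma G$ is a generalized Whitehead product \cite{Ar}. So $m_1$ is the order of the Samelson product $\langle\alpha',1_G\rangle\in[S^{d-1}\wedge G,G]$, where $\alpha'\in\pi_{d-1}(G)$ is adjoint to $\alpha$.

\begin{proof}[Proof of Theorem \ref{main2}]
A simply connected Lie group is $2$-connected, so $BG$ satisfies (\ref{eq:standing}). Applying (C1) to $\iota_n\colon B_n\to BG$ gives $\Gamma_n=G_d(\iota_n)\otimes\Z_p$. Hence $e=v_p(m_n)$ in Theorem \ref{classify}, and the first assertion is the equivalence of conditions (1) and (2) there. By the last sentence of that theorem, an $A_n$-equivalence between $\G_k$ and $\G_l$ gives condition (1) at every prime.
\end{proof}

For $n=\infty$ we need to know $G_d(\hY)$. Dwyer and Wilkerson \cite[Ths.1.1--1.3]{DW} proved that, for a $p$-compact group $X$, the space $\map(BX,BX;1)$ is the classifying space of the centre of $X$. They also proved that this centre is the product of a $p$-compact torus and a finite abelian $p$-group. Their result applies to the $p$-completion $\hY$ of $BG$. It shows that $\map(\hY,\hY;1)$ has no homotopy above degree $2$, and so
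\begin{equation}\label{eq:centre}
\Gamma_\infty=G_d(\hY)=0\qquad\hbox{for }d\geq3.
\end{equation}
We obtain a statement that covers classes of finite order as well.

\begin{theorem}\label{classifying}
Let $G$ be a compact connected Lie group, let $d\geq3$, and let $\alpha\in\pi_d(BG)$. The $p$-completions of $B\G_k$ and $B\G_l$ are homotopy equivalent if and only if $k\alpha$ and $l\alpha$ generate the same $\Z_p$-submodule of $\pi_d(BG)\otimes\Z_p$.
\end{theorem}

\begin{proof}
By (\ref{eq:centre}), the number $p^e$ in Theorem \ref{classify} is the order of $\hat\alpha$. Condition (1) of that theorem then says that $k\hat\alpha$ and $l\hat\alpha$ generate the same submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Since $\pi_d(BG)$ is finitely generated, $\hat\alpha$ has infinite order at every prime. If $B\G_k\simeq B\G_l$, then Theorem \ref{classifying} gives $v_p(k)=v_p(l)$ for all $p$, and so $k=\pm l$. A reflection of $S^d$ gives the converse.
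\end{proof}

Taking $k=1$ and $l=0$ in Theorem \ref{classifying} shows also that, over $S^d$ with $d\geq3$, only the trivial bundle has a gauge group $A_\infty$-equivalent to $\map(S^d,G)$.

\begin{remark}
Theorem \ref{main2} reduces the classification at each prime to the order $m_n$, which we have not computed. For finite $n$, we also do not decide whether equivalences at all primes can be assembled into an integral one. Theorem \ref{main3} has neither limitation: for every simple $G$, it is the complete list of $A_\infty$-types of gauge groups of principal $G$-bundles over $S^4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. \textbf{12} (1962), 7--23.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

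\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem{CJ} M.~C. Crabb and I.~M. James, \emph{Fibrewise homotopy theory}, Springer, 1998.

\bibitem{CS} M.~C. Crabb and W.~A. Sutherland, \emph{Counting homotopy types of gauge groups}, Proc. London Math. Soc. (3) \textbf{81} (2000), 747--768.

\bibitem{DW} W.~G. Dwyer and C.~W. Wilkerson, \emph{The center of a $p$-compact group}, The \v{C}ech centennial, Contemp. Math., vol. 181, Amer. Math. Soc., 1995, 119--157.

\bibitem{Go} D.~H. Gottlieb, \emph{Applications of bundle map theory}, Trans. Amer. Math. Soc. \textbf{171} (1972), 23--50.

\bibitem{HK} H.~Hamanaka and A.~Kono, \emph{Unstable $K^1$-group and homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 149--155.

\bibitem{Ha1} V.~L. Hansen, \emph{Equivalence of evaluation fibrations}, Invent. Math. \textbf{23} (1974), 163--171.

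\bibitem{Ha2} V.~L. Hansen, \emph{The homotopy problem for the components in the space of maps on the $n$-sphere}, Quart. J. Math. Oxford (2) \textbf{25} (1974), 313--321.

\bibitem{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{KKT} D.~Kishimoto, A.~Kono and M.~Tsutaya, \emph{On $p$-local homotopy types of gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 149--160.

\bibitem{KT} D.~Kishimoto and M.~Tsutaya, \emph{Infiniteness of $A_\infty$-types of gauge groups}, J. Topol. \textbf{9} (2016), 181--191.

\bibitem{Ko} A.~Kono, \emph{A note on the homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{117} (1991), 295--297.

\bibitem{Lo} L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{LS08} G.~Lupton and S.~B. Smith, \emph{A criterion for components of a function space to be homotopy equivalent}, Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008), 95--106.

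\bibitem{LS12} G.~Lupton and S.~B. Smith, \emph{Fibrewise rational H-spaces}, Algebr. Geom. Topol. \textbf{12} (2012), 1667--1694.

\bibitem{Sm} S.~B. Smith, \emph{The homotopy theory of function spaces: a survey}, Contemp. Math., vol. 519, Amer. Math. Soc., 2010, 3--39.

\bibitem{St} J.~D. Stasheff, \emph{Homotopy associativity of H-spaces. I, II}, Trans. Amer. Math. Soc. \textbf{108} (1963), 275--312.

\bibitem{Th} S.~D. Theriault, \emph{The homotopy types of $Sp(2)$-gauge groups}, Kyoto J. Math. \textbf{50} (2010), 591--605.

\bibitem{Tk} S.~Tsukuda, \emph{Comparing the homotopy types of the components of $\mathrm{Map}(S^4,BSU(2))$}, J. Pure Appl. Algebra \textbf{161} (2001), 235--243.

\bibitem{Ts12} M.~Tsutaya, \emph{Finiteness of $A_n$-equivalence types of gauge groups}, J. London Math. Soc. (2) \textbf{85} (2012), 142--164.

\bibitem{Ts15} M.~Tsutaya, \emph{Homotopy pullback of $A_n$-spaces and its applications to $A_n$-types of gauge groups}, Topology Appl. \textbf{187} (2015), 1--25.

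\bibitem{Wh} G.~W. Whitehead, \emph{On products in homotopy groups}, Ann. of Math. (2) \textbf{47} (1946), 460--475.

\end{thebibliography}

\end{document}
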